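\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cpn}{\mathbb{P}^{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[The Weight of the CM Polarization]{The Weight of the CM Polarization: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paul and Tian proved that the refined CM polarization on the Hilbert scheme is $SL(N+1,\C)$ linearized and that its weight is the generalized Futaki invariant. We prove this without the Knudsen--Mumford theorem. The linearization comes from the exact Koszul complex of the ambient projective space, and the weight from a count of monomials.
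\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of Results}
Put $V=\C^{N+1}$ and $G=SL(V)$, and let $\cpn$ be the space of lines in $V$. We work with the following data.
\begin{enumerate}
\item $S$ is a complex projective scheme on which $G$ acts.
\item $\X\subset S\times\cpn$ is a closed $G$ invariant subscheme with projections $p_1,p_2$, and $L:=p_2^*\OO(1)$.
\item The map $p_1$ is flat, and its fibers $\X_z$ have Hilbert polynomial
\begin{align}\label{P}
P(m)=\frac{d}{n!}\Big(m^n+\frac{\mu}{2}\,m^{n-1}+\cdots\Big),\qquad d>0 .
\end{align}
\end{enumerate}
The main example is the universal family over the Hilbert scheme. Both the base and the fibers may be reducible or nonreduced.

Two invertible sheaves on $S$ enter the statement. The first, $\Chow(\X/S)$, is the pullback of $\OO(1)$ by the map sending $z$ to the Chow form of $\X_z$. The second, $\M_n$, is the coefficient of $\binom mn$ in the expansion
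\[
\det({p_1}_*L^m)\cong\bigotimes_j\M_j^{\binom mj}\qquad(m\gg0),
\]
whose existence and uniqueness we prove in section 2.2.

\begin{definition}[The Refined CM Polarization \cite{pt1}]\label{cm}
\[
\LL_{CM}:=\Chow(\X/S)^{n(n+1)+\mu}\otimes\M_n^{-2(n+1)},\qquad
\LL_1:=\LL_{CM}^{\frac{1}{2d(n+1)}} .
\]
\end{definition}

Fractional exponents are understood in the sense of $\mathbb{Q}$-line bundles. Both normalizations occur in \cite{pt1} under the name $\LL_1$. The conventions are matched in section 2.5.

Let $\lambda:\C^*\to G$ be a one parameter subgroup, let $z\in S$, and put $z_0:=\lim_{t\to0}\lambda(t)z$. Write $w(m)$ for the weight of $\lambda$ on $\det H^0(\X_{z_0},\OO(m))$. Donaldson's \emph{generalized Futaki invariant} \cite{don} is the coefficient $F_1(\lambda)$ in
\[
\frac{w(m)}{mP(m)}=F_0(\lambda)+\frac{F_1(\lambda)}{m}+\cdots\qquad(m\gg0).
\]
The existence of this expansion will also come out of the proof.

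\begin{theorem}[Paul and Tian {\cite[Theorem 1]{pt1}}]\label{main}\ \\
i) $\LL_{CM}$ and $\LL_1$ carry natural $G$ linearizations.\\
ii) For every $\lambda$ and $z$, the weight $w_\lambda(z)$ of $\lambda$ on $\LL_1^\vee|_{z_0}$ satisfies
\[
w_\lambda(z)=F_1(\lambda).
\]
Equivalently, the weight on $\LL_{CM}^\vee|_{z_0}$ is $2d(n+1)F_1(\lambda)$.
\end{theorem}

\subsection{Background and Earlier Proofs}
Tian introduced the CM polarization in his study of the K-energy and of K\"ahler--Einstein metrics (see \cite{tian}). Theorem \ref{main} identifies the numerical criterion for its refinement with Donaldson's K-stability. It is applied to the asymptotics of the K-energy in \cite{pt2}. The proof in \cite{pt1} rests on the following result.

\medskip
\noindent\textbf{Theorem} (Knudsen and Mumford \cite[Theorem 4]{km})\\
\emph{The sheaf $\det({p_1}_*L^m)$ has a functorial binomial expansion of degree at most $n+1$, and $\M_{n+1}\cong\Chow(\X/S)$.}
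\medskip

Paul and Tian combine this with Mumford's theorem that $w(m)$ is a polynomial, and solve a triangular system to express $\LL_1$ through Hilbert polarizations. The shortest route we know in the literature is the one indicated by Fine and Ross \cite[\S2]{fr}: take weights in the Knudsen--Mumford expansion and compare coefficients. All the work then lies in the quoted theorem. Its proof in \cite{km} uses determinants and divisors of perfect complexes. Phong, Ross and Sturm \cite{prs} instead cut by general hyperplanes and check that the resulting local isomorphisms are independent of all choices. A third approach goes through Ducrot's cube structures (\cite{duc}, \cite[Appendix A]{be}).

Each of these arguments establishes the sharp degree $n+1$ for \emph{sheaves}. Our observation is that Theorem \ref{main} needs the sharp degree only for \emph{weights}. For sheaves any degree will do, and degree $N$ is easy: the Koszul complex of all $N+1$ coordinates is $G$ equivariant and exact everywhere, so there is nothing to choose, to glue, or to extend across a divisor. The degree and leading term of the weight can then be read from a single monomial ideal.

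The ingredients are classical. Determinants of Koszul complexes go back to Cayley \cite{cay}, and Proposition \ref{poly} is the determinant of the familiar relation $(1-[\OO(1)])^{N+1}=0$ in $K(\cpn)$. Proposition \ref{lead} is a form of Mumford's formula \cite[Proposition 2.11]{mum}. We prove it by passing to monomial ideals, a method of comparing Chow and Hilbert points found in Kapranov, Sturmfels and Zelevinsky \cite{ksz}. The closing comparison of coefficients is the one behind \cite[\S2]{fr}. Beyond the definitions and elementary algebra, we use only Serre's theorems with base change, and Borel's fixed point theorem for a torus.

\section{The Refined CM Polarization}
\subsection{Weights and Chow Forms}
A line on which $\lambda(t)$ acts by $t^a$ has \emph{weight} $a$. Let $\Pic^G(S)$ be the group of isomorphism classes of $G$ linearized line bundles, written additively. At a fixed point of $\lambda$, the weight of the fiber is a homomorphism $\Pic^G(S)\to\mathbb{Z}$.

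The Chow form $R_Z$ of an irreducible $n$ dimensional variety $Z\subset\cpn$ is the irreducible polynomial in $(l_0,\dots,l_n)\in(V^\vee)^{n+1}$ which vanishes exactly when the $l_i$ have a common zero on $Z$. For an $n$ dimensional subscheme $Y$ one puts $R_Y=\prod R_Z^{\,m_Z}$, where $Z$ runs over the $n$ dimensional components and $m_Z$ is the length of $\OO_Y$ at the generic point of $Z$. As in \cite{pt1}, $\Chow(\X/S)$ is defined to be the pullback of $\OO(1)$ by the $G$ equivariant Hilbert--Chow morphism $z\mapsto[R_{\X_z}]$ of \cite[\S5.4]{git}. So by definition it is linearized, and
\begin{align}\label{fiber}
\Chow(\X/S)^\vee|_z=\C\,R_{\X_z}.
\end{align}

\subsection{Numerical Functions and the Koszul Complex}
By Serre vanishing, flatness and base change \cite[III.8.8, III.12.11]{hart}, there is an $m_0$ such that for $m\geq m_0$ the higher direct images of $L^m$ vanish and $E_m:={p_1}_*L^m$ is a vector bundle with fibers $H^0(\X_z,\OO(m))$. It is $G$ equivariant, so we have a function
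\[
D(m):=\det E_m\in\Pic^G(S)\qquad(m\geq m_0).
\]

\begin{proposition}\label{poly}
There are unique classes $\M_j\in\Pic^G(S)$, $j\ge0$, almost all zero, such that
\begin{align}\label{exp}
D(m)=\sum_j\binom mj\M_j\qquad(m\gg0).
\end{align}
Uniqueness also holds in $\Pic(S)$. In particular the underlying sheaves are those called $\M_j$ in \cite{pt1}.
\end{proposition}

\begin{proof}
The tautological section of $V\otimes\OO_{\cpn}(1)$ is $G$ invariant and nowhere zero, and so is its pullback to $\X$. Contraction with it therefore gives an exact equivariant complex
\[
0\to\wedge^{N+1}V^\vee\otimes L^m\to\wedge^{N}V^\vee\otimes L^{m+1}\to\dots\to L^{m+N+1}\to0 .
\]
For $m\geq m_0$ no term has higher direct images, so
\[
0\to\wedge^{N+1}V^\vee\otimes E_m\to\wedge^{N}V^\vee\otimes E_{m+1}\to\dots\to E_{m+N+1}\to0
\]
is an exact sequence of equivariant vector bundles on $S$. The alternating sum of their determinants is zero in $\Pic^G(S)$. Since $G$ has no nontrivial characters, it acts trivially on each $\det(\wedge^iV^\vee)$, and we obtain
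\[
\sum_{i=0}^{N+1}(-1)^i\binom{N+1}{i}D(m+i)=0 .
\]
This says that $\Delta^{N+1}D=0$, where $\Delta f(m):=f(m+1)-f(m)$.

The rest is Newton interpolation, which is valid in any abelian group because $\Delta\binom mk=\binom m{k-1}$. If $\Delta^{k+1}f=0$, then $\Delta^kf$ is a constant $a$ and $\Delta^k\big(f-\binom mk a\big)=0$, so the expansion exists by induction on $k$. It is unique because applying $\Delta^k$ to $\sum_{j\leq k}\binom mj a_j=0$ gives $a_k=0$.
\end{proof}

\subsection{The Weight of the Chow Form}

\begin{proposition}\label{lead}
Let $c$ be the weight of $\lambda$ on $\Chow(\X/S)|_{z_0}$. Then
\[
w(m)=c\,\frac{m^{n+1}}{(n+1)!}+O(m^n).
\]
\end{proposition}

\begin{proof}
Diagonalize $\lambda$ in a basis $e_0,\dots,e_N$ of $V$. Let $x_0,\dots,x_N$ be the dual basis, $r_j$ the weight of $x_j$, and $T\subset G$ the diagonal torus.

Since $\lambda$ commutes with $T$, it fixes every point of the irreducible projective variety $\overline{Tz_0}$. The weight of a linearized line bundle is locally constant on a fixed locus, so $c$ and $w(m)$, $m\geq m_0$, are the same at all points of $\overline{Tz_0}$. A torus acting on a projective variety has a fixed point \cite[10.4]{borel}. We may therefore assume that $Y:=\X_{z_0}$ is $T$ invariant. Distinct monomials of the same degree have distinct $T$ characters, so the ideal $I\subset\C[x]$ of $Y$ is a monomial ideal.

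We next take a prime filtration (compare \cite[I.7.4]{hart}). Choose a monomial $u\notin I$ for which the monomial ideal $(I:u)$ is maximal among all such choices. This ideal is generated by variables. Indeed, if $x_jv$ is one of its minimal monomial generators, then $uv\notin I$, so $x_j\in(I:uv)=(I:u)$ by maximality. Now repeat with $I+(u)$ in place of $I$. As $\C[x]$ is Noetherian, we get a finite chain $I=I_0\subset\dots\subset I_s=\C[x]$ with
\begin{align}\label{filt}
I_k/I_{k-1}\cong u_k\cdot\C[x]/(x_j:j\notin J_k)
\end{align}
for monomials $u_k$ and subsets $J_k\subset\{0,\dots,N\}$. Since $I$ annihilates this module, $Y$ contains the linear space $\Lambda_k\subset\cpn$ spanned by the $e_j$ with $j\in J_k$. Hence $|J_k|\leq n+1$. Put
\[
K:=\{k:|J_k|=n+1\},\qquad \rho_k:=\sum_{j\in J_k}r_j .
\]
We read both weights from (\ref{filt}).

At the generic point of an $n$ dimensional component $Z$ of $Y$, the $k$th quotient has length one if $\Lambda_k=Z$ and vanishes otherwise. Thus $R_Y=\prod_{k\in K}R_{\Lambda_k}$. The form $R_{\Lambda_k}=\det\big(l_i(e_j)\big)_{0\le i\le n,\,j\in J_k}$ transforms like $\bigwedge_{j\in J_k}e_j$, which has weight $-\rho_k$. By (\ref{fiber}),
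\[
c=\sum_{k\in K}\rho_k .
\]

For $m\gg0$ the space $H^0(Y,\OO(m))=(\C[x]/I)_m$ has as a basis the monomials $u_kv$ of degree $m$, where $1\le k\le s$ and $v$ involves only the $x_j$ with $j\in J_k$. An index $k\notin K$ supplies $O(m^{n-1})$ of them, each of weight $O(m)$, and so contributes $O(m^n)$ to $w(m)$. For $k\in K$ put $m'=m-\deg u_k$. There are $\binom{m'+n}{n}$ choices of $v$, and by symmetry each of the $n+1$ variables has mean exponent $m'/(n+1)$ in $v$. The contribution of $k$ is therefore
\[
\binom{m'+n}{n}\Big(\wt(u_k)+\frac{m'}{n+1}\,\rho_k\Big)=\rho_k\,\frac{m^{n+1}}{(n+1)!}+O(m^n).
\]
Summing over $k$ proves the proposition.
\end{proof}

\subsection{The Weight of the Refined CM Polarization}

\begin{proof}[Proof of Theorem \ref{main}]
The sheaf $\Chow(\X/S)$ is linearized by its definition, and $\M_n$ by Proposition \ref{poly}. No choice is involved in either class. This proves i).

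Let $w_j$ be the weight of $\lambda$ on $\M_j|_{z_0}$. By (\ref{exp}), $w(m)=\sum_jw_j\binom mj$ for $m\gg0$. Proposition \ref{lead} forces $w_j=0$ for $j>n+1$, and $w_{n+1}=c$. Hence
\[
(n+1)!\,w(m)=c\,m^{n+1}+\Big((n+1)w_n-\frac{n(n+1)}2\,c\Big)m^n+O(m^{n-1}).
\]
Dividing by $(n+1)!\,mP(m)=d(n+1)\,m^{n+1}\big(1+\frac{\mu}{2m}+O(m^{-2})\big)$ gives
\[
2d(n+1)F_1(\lambda)=2(n+1)\,w_n-\big(n(n+1)+\mu\big)\,c .
\]
By Definition \ref{cm}, the right hand side is the weight of $\lambda$ on $\LL_{CM}^\vee|_{z_0}$. This proves ii).
\end{proof}

\begin{remark}
In \cite{fr} and \cite{prs} the CM line is defined with $\M_{n+1}$ in place of $\Chow(\X/S)$. For that definition the Hilbert--Chow morphism and all of section 2.3 can be dropped. For $m\gg0$ the space $H^0(\X_{z_0},\OO(m))$ has a basis of $P(m)$ monomials of degree $m$, so $|w(m)|\leq mP(m)\max_j|r_j|$. This bound already gives $w_j=0$ for $j>n+1$, and the computation above applies with $c:=w_{n+1}$.
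\end{remark}

\begin{remark}
We have neither proved nor used that $\M_j$ is trivial for $j>n+1$, or that $\M_{n+1}\cong\Chow(\X/S)$. These are the parts of the Knudsen--Mumford theorem that Theorem \ref{main} does not require.
\end{remark}

\subsection{Appendix on Conventions}
This section is not part of the proof. It checks that Theorem \ref{main} is the statement established in \cite{pt1}.

\medskip
\noindent\emph{Normalization.} The constant $\mu$ has to be normalized as in (\ref{P}), as it is in \cite{fr} and \cite{prs}. Definition 1 of \cite{pt1} is then our $\LL_{CM}$. The sheaf whose weight is computed in \cite[\S2.5]{pt1} has exponents $\frac{n(n+1)+\mu}{2d(n+1)}$ and $-\frac1d$, and is our $\LL_1$. The factor between them cannot be omitted. For the conic $x_0x_1=0$ with $(r_0,r_1,r_2)=(1,1,-2)$ we have $P(m)=2m+1$ and $w(m)=-2\binom m2$, so $F_1=\frac34$, while $\LL_{CM}^\vee$ has weight $6$.

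\medskip
\noindent\emph{Sign.} We take $w(m)$ to be the weight on $D(m)|_{z_0}$, as do \cite{don} and the final computation in \cite[\S2.5]{pt1}. The $m$th Hilbert point of $\X_z$ spans $D(m)^\vee|_z$, and its component of lowest weight spans $D(m)^\vee|_{z_0}$. Gieseker's weight, recalled in \cite[\S2.2]{pt1}, is thus $-w(m)$. If $F_1$ is defined from that number instead, then $\LL_1$ and its dual change places in ii).

\medskip
\noindent\emph{The sheaf $\mathcal{A}$.} In \cite{pt1} the fibers are embedded by complete linear systems, and the Chow factor is written $\Chow(\X/S)\otimes\mathcal{A}^{d(n+1)}$, where ${p_1}_*L\cong\mathcal{A}^{\oplus(N+1)}$. For $L=p_2^*\OO(1)$, completeness gives ${p_1}_*L\cong V^\vee\otimes\OO_S$, so one takes $\mathcal{A}=\OO_S$. Nothing changes if $L$ is twisted by $p_1^*\mathcal{A}$ for some other $\mathcal{A}$. This adds $mP(m)\mathcal{A}$ to $D(m)$, and
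\[
mP(m)=d(n+1)\binom m{n+1}+\frac d2\big(n(n+1)+\mu\big)\binom mn+\cdots .
\]
So the power of $\mathcal{A}$ acquired by $\M_n^{-2(n+1)}$ cancels the one coming from the Chow factor.

\medskip
\noindent\emph{The linearization.} Two $G$ linearizations of a line bundle differ by a unit on $G\times S$ equal to $1$ on $\{1\}\times S$. Units on $G$ are constant, since $G$ is generated by copies of the additive group. All linearizations therefore have the same weights, and ii) holds in particular for the one chosen in \cite{pt1}.

\end{document}
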